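# A short proof of the quantum Frobenius theorems for multiparameter quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** García and Gavarini constructed two quantum Frobenius morphisms for multiparameter quantum groups at roots of unity. They showed that both give cleft exact sequences and that the two resulting small quantum groups are isomorphic. We give a short proof that assumes no result on quantum groups at roots of unity, not even for one parameter. A relative form of the Milnor–Moore theorem gives the restricted morphism, its kernel and its cleaving map at once. The unrestricted morphism is its transpose.

## 1. The theorem

Let $\mathfrak g$ be a split simple Lie algebra over $\mathbb Q$ of rank $\theta$, with Cartan matrix $(a_{ij})$, Chevalley generators $e_i,f_i$ and root lattice $Q$. Put $(\alpha_i,\alpha_j)=d_ia_{ij}$, where $d_i=1$ for short roots. Let $A=\mathbb Z[q^{\pm1}]$ and $q_{ij}=q^{d_ia_{ij}}t_{ij}$, where $t_{ii}=t_{ij}t_{ji}=1$. As in [GG], there are two ground rings.

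- In the *universal case*, $R=A[t_{ij}^{\pm1}]_{i<j}$ with the $t_{ij}$ indeterminates.
- In the *integral case*, $R=A$ and $q_{ij}=q^{b_{ij}}$ for an integer matrix $B=(b_{ij})$.

Write $\operatorname{ad}(x)y=x_{(1)}yS(x_{(2)})$ and $\operatorname{ad}'(x)y=S(x_{(1)})yx_{(2)}$. The Hopf algebra $U$ over $\operatorname{Frac}R$ is generated by $E_i,F_i$ and commuting group-likes $K_i^{\pm1},L_i^{\pm1}$, with
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes L_i+1\otimes F_i .$$
Conjugation by $K_i$ and $L_i$ multiplies $E_j$ by $q_{ij}$ and $q_{ji}^{-1}$ respectively, and multiplies $F_j$ by the inverse scalars. The other relations are
$$[E_i,F_j]=\delta_{ij}\,q_{ii}\frac{K_i-L_i}{q_{ii}-1},\qquad \operatorname{ad}(E_i)^{1-a_{ij}}E_j=0=\operatorname{ad}'(F_i)^{1-a_{ij}}F_j\quad(i\ne j).$$
Let $\Gamma$ be the group generated by the $K_i,L_i$. Let $U^+,U^-,U^0$ be the subalgebras generated by the $E_i$, by the $F_i$, and by $\Gamma$.

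For a positive root $\beta$, let $E_\beta,F_\beta$ be the root vectors (recalled in §3) and let $q_{\beta\beta}=q^{(\beta,\beta)}$. Put $(n)_p=(p^n-1)/(p-1)$ and
$$E_\beta^{(n)}=\frac{E_\beta^n}{(n)_{q_{\beta\beta}}!},\qquad \bar E_\beta=(q_{\beta\beta}-1)E_\beta,\qquad \binom{H;m}{n}_p=\prod_{s=1}^n\frac{p^{m+1-s}H-1}{p^s-1}.$$
We use the same notation for $F$, and omit $m$ when it is $0$.

**The unrestricted form** $\tilde U$ is the $R$-algebra generated by $\Gamma$ and all $\bar E_\beta,\bar F_\beta$.

**The restricted forms** are defined in the integral case. Take either all $w_i=1$, or all $w_i=d_i$ provided that $d_i$ and $d_j$ divide $b_{ij}$ for all $i,j$. These choices give the two forms of [GG], and we treat them together. Let $(H_a,p_a)$, $1\le a\le2\theta$, run over the pairs $(K_i,q^{w_i})$ and $(G_i,q_{ii})$, where $G_i=K_iL_i^{-1}$. Binomials in $H_a$ are taken to the base $p_a$.

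Regard $f\in U^0$ as a function of $x\in\mathbb Z^{2\theta}$ by setting $H_a=p_a^{x_a}$. Let $\hat U^0$ consist of the $A$-valued $f$. Let $\hat U^+$ and $\hat U^-$ be the $A$-algebras generated by the $E_i^{(n)}$ and by the $F_i^{(n)}$. These three algebras generate $\hat U$.

Let $\mathfrak g_B$ be the semidirect product of $\mathfrak g$ with an abelian Lie algebra with basis $\kappa_i$, where $[\kappa_i,e_j]=b_{ij}e_j$ and $[\kappa_i,f_j]=-b_{ij}f_j$. Put $h_a=\kappa_i/w_i$ if $H_a=K_i$, and $h_a=[e_i,f_i]$ if $H_a=G_i$. The $h_a$ form a basis of a Cartan subalgebra $\mathfrak t$. The Kostant form $U_{\mathbb Z}(\mathfrak g_B)$ is generated by the $e_i^{(n)}$, $f_i^{(n)}$ and $\binom{h_a}n$.

Let $\ell>1$ be odd and prime to all $d_i$. Let $\zeta$ be a primitive $\ell$-th root of unity and $\Bbbk=\mathbb Q(\zeta)$. Subscripts $1$ and $\zeta$ denote reduction modulo $q-1$ and modulo the $\ell$-th cyclotomic polynomial. We map $R_1\to R_\zeta$ by $t_{ij}\mapsto t_{ij}^{\ell^2}$. Any expression involving $n/\ell$ is zero when $\ell\nmid n$.

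A subscript $+$ denotes the augmentation ideal. A sequence of Hopf algebras $H'\subset H\xrightarrow{\pi}H''$ is *exact* if $\pi$ is onto, $\ker\pi=HH'_+$, and $H'$ is the algebra of coinvariants on either side. It is *cleft* if $\pi$ has a right $H''$-colinear, convolution-invertible section.

**Theorem** ([GG, §§7.2–7.3]).

**(a)** *In the integral case $\hat U_1\cong U_{\mathbb Z}(\mathfrak g_B)$, and there is a Hopf epimorphism $\mathrm{Fr}:\hat U_\zeta\to\mathbb Z[\zeta]\otimes U_{\mathbb Z}(\mathfrak g_B)$ with*
$$\Gamma\mapsto1,\qquad E_i^{(n)}\mapsto e_i^{(n/\ell)},\qquad F_i^{(n)}\mapsto f_i^{(n/\ell)},\qquad \binom{H_a}{n}\mapsto\binom{h_a}{n/\ell}.$$
*It is cocentral: $(\mathrm{id}\otimes\mathrm{Fr})\Delta=(\mathrm{id}\otimes\mathrm{Fr})\Delta^{\rm op}$.*

**(b)** *In both cases there is a Hopf monomorphism $\Psi:R_\zeta\otimes_{R_1}\tilde U_1\to\tilde U_\zeta$ with*
$$g\mapsto g^\ell\ \ (g\in\Gamma),\qquad \bar E_\beta\mapsto\omega_\beta^+\bar E_\beta^\ell,\qquad \bar F_\beta\mapsto\omega_\beta^-\bar F_\beta^\ell,$$
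*where the units $\omega^\pm_\beta$ are given by (14). These generators of the image $Z$ commute with PBW monomials up to monomials in the $q_{ij}^{\pm\ell}$, and $\tilde U_\zeta$ is $Z$-free of rank $\ell^{\dim\mathfrak g+\theta}$. In the integral case $\omega^\pm_\beta=1$ and $Z$ is central.*

*In the integral case put $V=\Bbbk\otimes_A\hat U$ and $W=\Bbbk\otimes_A\tilde U$, where $q\mapsto\zeta$, and extend $Z$ to $\Bbbk$. Let $u\subset V$ be generated by $\Gamma$ and the $E_i^{(n)},F_i^{(n)}$ with $n<\ell$. Let $\tilde u=W/WZ_+$.*

**(c)** *The sequences $u\subset V\to\Bbbk\otimes U(\mathfrak g_B)$ and $Z\subset W\to\tilde u$ are exact and cleft.*

**(d)** *The inclusion $\tilde U\subset\hat U$ induces a Hopf isomorphism $\tilde u\cong u$. It likewise identifies the Borel, toral and nilpotent versions of these algebras.*

One printed formula in [GG, §7.2] needs a correction. The shifted binomial $\binom{H;m}{n}$ is sent there to $\binom{h+m}{n/\ell}$, but $H\mapsto1$ forces $\binom{H;1}{1}\mapsto1$. Formula (11) below gives the correct value for every shift.

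## 2. Earlier proofs, and what is new

For one parameter, (a) is due to Lusztig [L1, L2], with the present toral part due to De Concini and Lyubashenko [DL]. Part (b) is due to De Concini, Kac and Procesi (see [DP]). The restricted cleft sequence is in Andruskiewitsch [A].

The multiparameter proof in [GG] has the following steps.

- It gives a presentation of $\hat U$ and checks the relations under $\mathrm{Fr}$.
- It imports the one-parameter $\Psi$ from [DP], and the structure of $Z$ from Angiono [An].
- It refers to [A] for the kernel of $\mathrm{Fr}$, and to Schneider's normal basis theorem [S] for cleftness.
- It compares presentations of $u$ and $\tilde u$.

There are other routes to parts of the theorem. McGerty [Mc] constructs $\mathrm{Fr}$ on the positive part using Hall algebras. Lentner [Le] constructs it there as the quotient by the small quantum group, by reduction to rank two. Angiono and Vay [AV] and Finkelberg, Travkin, Wan and Yang [FTWY] develop the quotient construction for supergroups. The latter identify the quotient through its PBW basis, its primitive elements and a rank-one computation. Losev, Tsymbaliuk and Vu [LTV] start from Lusztig's morphism and define the Frobenius centre as the orthogonal complement of its kernel. These papers also cover settings, such as even orders or supergroups, that we do not.

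The theorem is not new. What is new, to my knowledge, is its proof through Proposition 2. That proposition reduces (a) and the first cleft sequence to a check of Serre's relations in one Lie algebra, using only simple roots. The whole proof needs no presentation of an integral form or of a small quantum group. It also needs no rank-two case analysis at roots of unity, no Nichols algebras and no normal basis theorem.

Several ideas are borrowed. Dividing by $u$ comes from [L1, Le], transposing $\mathrm{Fr}$ from [DL, Ga, LTV], and twisting from [AST, PHR, GG]. The proof of Proposition 2 combines the classical Milnor–Moore argument with the argument behind the fundamental theorem of Hopf modules.

Our inputs are the textbook facts at generic $q$ listed in §3, classical Lie theory, the $q$-Lucas formula and the Larson–Sweedler theorem.

## 3. Preliminaries at generic $q$

### 3.1. The canonical case

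Call the case $t_{ij}=1$ *canonical*, and write $\check U$ for $U$ in this case. Let $U_q(\mathfrak g)$ be as in [J]. There is an algebra map $\check U\to U_q(\mathfrak g)[z_1^{\pm1},\dots,z_\theta^{\pm1}]$ given by
$$E_i\mapsto E_iz_i,\qquad F_i\mapsto q^{d_i}F_i,\qquad K_i\mapsto K_iz_i,\qquad L_i\mapsto K_i^{-1}z_i .$$
The relations give $\check U=\check U^-\check U^0\check U^+$. The algebra $U_q(\mathfrak g)$ has a triangular decomposition whose halves are presented by the Serre relations [J, 4.21]. Hence our map is injective, $\Gamma\cong\mathbb Z^{2\theta}$, and $\check U\cong\check U^-\otimes\mathbb Q(q)[\Gamma]\otimes\check U^+$.

Let Lusztig's automorphisms $T_i$ act on the monomials in $z$, identified with $Q$, by simple reflections. Pull back the standard pairing along $z_i=1$. We then have the following textbook facts for $\check U$.

**Braid automorphisms** ([J, 8.14], [L2, 37.1.3]). Each $T_i$ preserves $\Gamma$. For $j\ne i$,
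$$\begin{aligned}T_iE_i^{(n)}&=(-1)^nq^\bullet F_i^{(n)}L_i^{-n},& T_iE_j^{(n)}&=\sum_{r+s=-na_{ij}}(-1)^sq^\bullet E_i^{(r)}E_j^{(n)}E_i^{(s)},\\ T_iF_i^{(n)}&=(-1)^nq^\bullet K_i^{-n}E_i^{(n)},& T_iF_j^{(n)}&=\sum_{r+s=-na_{ij}}(-1)^sq^\bullet F_i^{(s)}F_j^{(n)}F_i^{(r)}.\end{aligned}\tag{1}$$
Each exponent $\bullet$ is an integer combination of $n,r,s,\binom n2,\binom r2,\binom s2$.

**PBW bases** ([L1, 6.7], [L2, 41.1.4, 41.1.7]). Fix a reduced word $(i_1,\dots,i_N)$ for the longest element of the Weyl group. Set $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}E_{i_k}$, and define $F_{\beta_k}$ likewise. The monomials $E^{(\mathbf r)}=E_{\beta_N}^{(r_N)}\cdots E_{\beta_1}^{(r_1)}$ form an $A$-basis of $\hat U^+$. The analogous $F^{(\mathbf r)}$ form an $A$-basis of $\hat U^-$. Define $\bar E^{\mathbf r}$ and $\bar F^{\mathbf r}$ with the same order of factors.

**The pairing** ([J, 6.12, 6.13, 8.29, 8.30]). Grade $U^\pm$ by $|E_i|=|F_i|=\alpha_i$, and extend $K_{\alpha_i}=K_i$, $L_{\alpha_i}=L_i$ multiplicatively. For $x\in U^+$ and $y\in U^-$ write, with homogeneous terms,
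$$\Delta x=\sum x'K_{|x''|}\otimes x'',\qquad \Delta y=\sum y'\otimes y''L_{|y'|}.\tag{2}$$
Put $\underline\Delta x=\sum x'\otimes x''$ and $\underline\Delta y=\sum y'\otimes y''$. There is a graded pairing $\eta$ of $\check U^+$ with $\check U^-$ such that
$$\eta(x,y_1y_2)=\sum\eta(x',y_1)\eta(x'',y_2),\qquad \eta(x_1x_2,y)=\sum\eta(x_2,y')\eta(x_1,y''),\tag{3}$$
$$\eta(\bar E^{\mathbf r},F^{(\mathbf s)})=\eta(E^{(\mathbf r)},\bar F^{\mathbf s})=\delta_{\mathbf r\mathbf s}\prod_k(-q_{\beta_k\beta_k})^{r_k}.\tag{4}$$
We also have the Drinfeld double relation
$$\sum\eta(x'',y'')\,x'K_{|x''|}\,y'=\sum\eta(x',y')\,y''L_{|y'|}\,x''.\tag{5}$$
For $x=E_i$ and $y=F_j$ this is the defining commutator relation, and it extends to products by (3).

### 3.2. Twisting

Give $E_i$ the bidegree $(\alpha_i,0)$, give $F_i$ the bidegree $(0,\alpha_i)$, and give $K_i,L_i$ the bidegree $(\alpha_i,\alpha_i)$. Then $\Delta U_{\lambda,\mu}\subset\sum_\nu U_{\lambda,\nu}\otimes U_{\nu,\mu}$.

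Let $c$ be the bicharacter of $Q$ with $c(\alpha_i,\alpha_j)=t_{ij}$ for $i<j$, and $c(\alpha_i,\alpha_j)=1$ otherwise. For $x,y$ of bidegrees $(\lambda,\mu)$ and $(\lambda',\mu')$ put
$$x*y=c(\lambda,\lambda')\,c(\mu,\mu')^{-1}xy .$$
With this product and the old coproduct, $\operatorname{Frac}R\otimes\check U$ is a Hopf algebra. Its antipode is the old one, rescaled by a unit in each bidegree. Its generators satisfy the relations of $U$, because $c(\alpha_i,\alpha_j)/c(\alpha_j,\alpha_i)=t_{ij}$. Twisting $U$ by $c^{-1}$ gives the inverse map, so we identify this twist with $U$.

The root vectors of $U$ are the canonical ones times units $m_\beta^\pm\in R^\times$. Here $+$ refers to $E_\beta$ and $-$ to $F_\beta$. We allow any units that equal $1$ for simple $\beta$, so the normalisation of [GG] is included.

Twisting changes a product of homogeneous elements only by a unit. Therefore the triangular decomposition and the PBW bases hold for all parameters, and $\tilde U$ is the twist of the canonical $\tilde U$ extended to $R$.

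### 3.3. The restricted form

The products $\prod_aH_a^{-\lfloor n_a/2\rfloor}\binom{H_a}{n_a}$, for $n\in\mathbb N^{2\theta}$, form a basis of $U^0$. Indeed, in one variable they introduce the exponents $0,1,-1,2,-2,\dots$ one at a time. They are $A$-valued, and their matrix of values on $\mathbb N^{2\theta}$ is triangular with unit diagonal. So they form an $A$-basis of $\hat U^0$, and they remain linearly independent *as functions* after any specialisation. This argument is from [DL].

View $\alpha_j$ as the vector $(\alpha_j(h_a))_a\in\mathbb Z^{2\theta}$. For $f\in U^0$ the defining relations give
$$fE_j^{(n)}=E_j^{(n)}f(\cdot+n\alpha_j),\qquad fF_j^{(n)}=F_j^{(n)}f(\cdot-n\alpha_j).\tag{6}$$
The usual $\mathfrak{sl}_2$ identity [L2, 3.1.9] reads
$$E_i^{(m)}F_i^{(n)}=\sum_{s=0}^{\min(m,n)}q_{ii}^s\,F_i^{(n-s)}\binom{G_i;2s-m-n}{s}L_i^sE_i^{(m-s)}.\tag{7}$$
The $q$-binomial and $q$-Vandermonde formulas give, with sums over $r+s=n$,
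$$\begin{gathered}\Delta E_i^{(n)}=\sum E_i^{(r)}K_i^s\otimes E_i^{(s)},\qquad \Delta F_i^{(n)}=\sum F_i^{(r)}\otimes F_i^{(s)}L_i^r,\\ \Delta\binom{H_a}n=\sum p_a^{-rs}\binom{H_a}r\otimes H_a^r\binom{H_a}s.\end{gathered}\tag{8}$$
The antipode sends $f(x)$ to $f(-x)$, and it multiplies each $E_i^{(n)}$ or $F_i^{(n)}$ by an element of $A^\times\Gamma$. Thus $\hat U$ is a Hopf algebra. By (6) and (7), $\hat U=\hat U^-\otimes\hat U^0\otimes\hat U^+$, which is $A$-free.

Finally, for $i\ne j$,
$$\operatorname{ad}(E_i^{(n)})E_j^{(m)}=0=\operatorname{ad}'(F_i^{(n)})F_j^{(m)}\qquad\text{if }n>-ma_{ij}.\tag{9}$$
Indeed, $\operatorname{ad}(E_i)$ is a skew derivation. So $\operatorname{ad}(E_i)^n(E_j^m)$ is a combination of products $\prod_{s=1}^m\operatorname{ad}(E_i)^{n_s}(E_j)$ with $\sum n_s=n$. In each product some $n_s$ exceeds $-a_{ij}$. The same argument applies to $F$.

## 4. A relative Milnor–Moore theorem

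In this section $V$ is any Hopf algebra over a field $\Bbbk$ of characteristic zero, and $u$ is any Hopf subalgebra. Call $X\in V$ *primitive modulo $u$* if
$$\Delta X-X\otimes1-1\otimes X\in u_+\otimes u_+ .$$
This forces $\epsilon(X)=0$. Let $\mathfrak p$ be the space of such $X$ that also satisfy $[X,u]\subset u$.

**Lemma 1.** *The space $\mathfrak p$ is a Lie algebra, and $\mathfrak p\cap u=u_+$ is an ideal of it. If $X$ is primitive modulo $u$ and $Y\in\mathfrak p$, then*
$$\operatorname{ad}(X)Y\equiv[X,Y]\equiv-\operatorname{ad}'(X)Y\pmod{u_+}.$$

*Proof.* Clearly $\mathfrak p\cap u=u_+$. The counit kills commutators, so $[\mathfrak p,u]\subset u_+$. Expanding $[\Delta X,\Delta Y]$ and using the Jacobi identity now shows that $\mathfrak p$ is closed under brackets.

Since $\epsilon(X)=0$, we have $\operatorname{ad}(X)Y=[X_{(1)},Y]\,S(X_{(2)})$. The term $X\otimes1$ of $\Delta X$ contributes $[X,Y]$, the term $1\otimes X$ contributes $0$, and the other terms contribute elements of $u_+$. For $\operatorname{ad}'$, use $\operatorname{ad}'(X)Y=S(X_{(1)})\,[Y,X_{(2)}]$. ∎

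**Proposition 2.** *Let $\mathfrak l\subset\mathfrak p/u_+$ be a Lie subalgebra with basis $x_1,\dots,x_d$, and choose lifts $X_i\in\mathfrak p$. Suppose that $u$ and the $X_i$ generate $V$. Then the monomials $X^n=X_1^{n_1}\cdots X_d^{n_d}$ form a basis of the left $u$-module $V$. The map*
$$\pi:V\to U(\mathfrak l),\qquad bX^n\mapsto\epsilon(b)x^n\quad(b\in u),$$
*is a cocentral Hopf map, and $u\subset V\to U(\mathfrak l)$ is exact and cleft.*

*Proof.* Filter $V$ by giving $u$ degree $0$ and each $X_i$ degree $1$. This is an algebra and coalgebra filtration, and the $X_i$ are primitive in $\operatorname{gr}V$. They are also central there, because $[X_i,u]\subset u$ and $[X_i,X_j]\in u+\sum_k\Bbbk X_k$. So there is a graded surjection
$$u\otimes\Bbbk[x_1,\dots,x_d]\to\operatorname{gr}V .$$
We show that it is injective. Suppose that $\sum_{|n|=m}b_nX^n=0$ is a nontrivial relation in $\operatorname{gr}V$ of least degree. Then $m\ge1$. The $(0,m)$ component of its coproduct is
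$$\sum_n b_{n(1)}\otimes b_{n(2)}X^n=0 .$$
Applying $b\otimes v\mapsto b_{(1)}\otimes S(b_{(2)})v$ gives $\sum_n b_n\otimes X^n=0$. Applying a suitable linear form on $u$ then gives $P(X)=0$ in $\operatorname{gr}V$, for some nonzero homogeneous polynomial $P$ of degree $m$ with *scalar* coefficients.

If $m=1$, this says that $P(X)\in\mathfrak p\cap u=u_+$, which contradicts the independence of the $x_i$. If $m>1$, the $(1,m-1)$ component of $\Delta P(X)$ is $\sum_iX_i\otimes(\partial_iP)(X)=0$. By minimality of $m$, every $\partial_iP$ vanishes. So $P=0$, again a contradiction. This proves the basis statement.

Since $[X_i,u_+]\subset u_+$, both $u_+V$ and $Vu_+$ equal the Hopf ideal generated by $u_+$. The quotient by this ideal has basis $X^n$, and $\mathfrak l$ maps to its primitive elements. By the classical PBW theorem the quotient is $U(\mathfrak l)$, and $\pi$ is the quotient map.

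The algebra maps $\rho=(\mathrm{id}\otimes\pi)\Delta$ and $(\mathrm{id}\otimes\pi)\Delta^{\rm op}$ both send $b\in u$ to $b\otimes1$ and $X_i$ to $X_i\otimes1+1\otimes x_i$. Hence $\pi$ is cocentral, and
$$\rho(bX^n)=\sum_{r\le n}\binom nr\,bX^{n-r}\otimes x^r .$$
If $\sum b_nX^n$ is coinvariant and $n$ is maximal with $b_n\neq0$, comparing coefficients of $x^n$ gives $n=0$. So the right coinvariants are $u$. By cocentrality, so are the left coinvariants.

The same formula shows that $\gamma(x^n)=X^n$ is a colinear section. Since $\gamma(1)=1$, the sum $\sum_{k\ge0}(\epsilon-\gamma)^{*k}$ is finite on each $x^n$. It is the convolution inverse of $\gamma$. ∎

## 5. The restricted Frobenius morphism

We prove (a) and the first half of (c). **Here and in §§6.1–6.3 we also allow $\ell=1$.** Let $V$ and $u$ be as in the theorem.

If $p$ has order $\ell$, the $q$-Lucas formula [L2, 34.1.2] says that
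$$\binom{x_0+\ell x_1}{n_0+\ell n_1}_p=\binom{x_0}{n_0}_p\binom{x_1}{n_1}\qquad(0\le x_0,n_0<\ell,\ \ x_1\in\mathbb Z,\ \ n_1\in\mathbb N).\tag{10}$$
At $q=\zeta$, every $p_a$ and every $q_{\beta\beta}$ has order $\ell$.

By §3.3, $V^0=\Bbbk\otimes_A\hat U^0$ is an algebra of functions on $\mathbb Z^{2\theta}$. The span $u^0$ of $\Gamma$ in it is the algebra of $\ell$-periodic functions, which is $\Bbbk[\Gamma/\Gamma^\ell]$. It contains all toral binomials with $n<\ell$. By (10),
$$D_a:=\binom{H_a}{\ell}\quad\text{is the function}\quad\lfloor x_a/\ell\rfloor,$$
and $u^0$ and the $D_a$ generate $V^0$. Formula (10) also gives
$$E_i^{(n_0+\ell n_1)}=E_i^{(n_0)}(E_i^{(\ell)})^{n_1}/n_1!,$$
and likewise for $F_i$. Thus $V$ is generated by $u$ and the set $\mathcal X=\{E_i^{(\ell)},F_i^{(\ell)},D_a\}$.

If $\ell=1$, then $u=\Bbbk$. Otherwise $u$ is the Hopf subalgebra generated by $\Gamma$ and the $E_i,F_i$. The relations give $u=u^-u^0u^+$, where $u^\pm$ are generated by the $E_i$ and by the $F_i$. In either case $u\cap V^0=u^0$.

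**Step 1: $\mathcal X\subset\mathfrak p$.** By (8) and $\Gamma^\ell=1$, the elements of $\mathcal X$ are primitive modulo $u$. They commute with $\Gamma$. It remains to compute their commutators with $E_j$ and $F_j$ when $\ell>1$.

- By (6), $[D_a,E_j]=E_j\bigl(D_a(\cdot+\alpha_j)-D_a\bigr)$. The last factor is periodic, so this lies in $u$.
- We have $[F_i^{(\ell)},E_j]\in u$. For $j=i$ this follows from (7), and otherwise the commutator is zero.
- We have $[E_i^{(\ell)},E_i]=0$. For $j\ne i$ the hypotheses give $\ell>-a_{ij}$. By Lemma 1 and (9), $[E_i^{(\ell)},E_j]\equiv\operatorname{ad}(E_i^{(\ell)})E_j=0$ modulo $u_+$.

The commutators with $F_j$ are treated in the same way, using $\operatorname{ad}'$.

**Step 2: Serre's relations hold in $\mathfrak p/u_+$.** The $D_a$ commute with each other. By (6),
$$[D_a,E_j^{(\ell)}]=\alpha_j(h_a)E_j^{(\ell)},\qquad[D_a,F_j^{(\ell)}]=-\alpha_j(h_a)F_j^{(\ell)}.$$
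In (7) with $m=n=\ell$, the terms with $0<s<\ell$ lie in $u_+$. Hence $[E_i^{(\ell)},F_j^{(\ell)}]\equiv\delta_{ij}\binom{G_i}{\ell}$.

For $i\ne j$ and $r=1-a_{ij}$, formula (9) gives
$$\operatorname{ad}(E_i^{(\ell)})^rE_j^{(\ell)}=r!\,\operatorname{ad}(E_i^{(\ell r)})E_j^{(\ell)}=0.$$
By Lemma 1, this is the classical Serre relation in $\mathfrak p/u_+$. The same holds for $F$, with $\operatorname{ad}'$. Serre's theorem now gives a Lie algebra map
$$\Bbbk\otimes\mathfrak g_B\to\mathfrak p/u_+,\qquad e_i\mapsto E_i^{(\ell)},\quad f_i\mapsto F_i^{(\ell)},\quad h_a\mapsto D_a .$$

**Step 3: this map is injective.** An ideal of $\Bbbk\otimes\mathfrak g_B$ is a sum of weight spaces, and if it contains a root space it contains the corresponding coroot. So every nonzero ideal meets $\Bbbk\otimes\mathfrak t$. No nonzero combination of the functions $\lfloor x_a/\ell\rfloor$ is periodic, so none lies in $u$. Hence the kernel is zero.

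Proposition 2 now gives a cocentral Hopf map $\mathrm{Fr}:V\to\Bbbk\otimes U(\mathfrak g_B)$ and shows that **the first sequence in (c) is exact and cleft**.

The values of $\mathrm{Fr}$ on divided powers follow from the expression for $E_i^{(n_0+\ell n_1)}$ above. For $f\in V^0$, the element $\mathrm{Fr}(f)$ is the polynomial $x\mapsto f(\ell x)$ evaluated at $x_a=h_a$, since this holds on $u^0$ and on the $D_a$. By (10), for $m=m_0+\ell m_1$ and $n=n_0+\ell n_1$ with $0\le m_0,n_0<\ell$,
$$\mathrm{Fr}\binom{H_a;m}{n}=\binom{m_0}{n_0}_{p_a}\binom{h_a+m_1}{n_1}.\tag{11}$$
The same formula holds for $L_i$ to the base $q^{w_i}$, with $(\kappa_i-2d_i[e_i,f_i])/w_i$ in place of $h_a$.

Since $\hat U$ is $A$-free, $\hat U_\zeta\subset V$. The map $\mathrm{Fr}$ sends the generators of $\hat U_\zeta$ to a generating set of $\mathbb Z[\zeta]\otimes U_{\mathbb Z}(\mathfrak g_B)$. For $\ell=1$ its kernel $Vu_+$ is zero, so $\hat U_1\cong U_{\mathbb Z}(\mathfrak g_B)$. **This proves (a).** ∎

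## 6. The unrestricted Frobenius morphism

Until §6.4 we work in the canonical case. We identify $\hat U_1$ with $U_{\mathbb Z}(\mathfrak g_B)$.

### 6.1. Fr on PBW monomials

We claim that
$$\mathrm{Fr}(E^{(\mathbf r)})=E^{(\mathbf r/\ell)},\qquad\mathrm{Fr}(F^{(\mathbf r)})=F^{(\mathbf r/\ell)}.\tag{12}$$
Let $U'\subset\hat U$ be generated by $\Gamma$ and all $E_j^{(n)},F_j^{(n)}$. By (1), each $T_i$ preserves $U'$. Let $\phi_\ell:U'\to\Bbbk\otimes U(\mathfrak g)$ be specialisation at $\zeta$ followed by $\mathrm{Fr}$.

Let $\tau_i=e^{\operatorname{ad}e_i}e^{-\operatorname{ad}f_i}e^{\operatorname{ad}e_i}$. This automorphism of $U(\mathfrak g)$ obeys (1) with $q=K_i=L_i=1$. Indeed, it sends $e_i$ to $-f_i$ and $f_i$ to $-e_i$. For $j\neq i$, the elements $e_j^{(n)}$ and $f_j^{(n)}$ are lowest and highest weight vectors for the $i$-th $\mathfrak{sl}_2$. So $\tau_i$ acts on them as $\operatorname{ad}(e_i^{(m)})$ and $(-1)^m\operatorname{ad}(f_i^{(m)})$ respectively, where $m=-na_{ij}$.

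Apply $\phi_\ell$ to (1). Only terms with $n,r,s$ divisible by $\ell$ survive. Since $\ell$ is odd, $q^\bullet$ becomes $1$ in these terms, and dividing the indices by $\ell$ preserves the signs. Hence $\phi_\ell T_i=\tau_i\phi_\ell$.

It follows that $\phi_\ell(E_{\beta_k}^{(n)})=e_{\beta_k}^{(n/\ell)}$, where $e_{\beta_k}=\tau_{i_1}\cdots\tau_{i_{k-1}}e_{i_k}$. The case $\ell=1$ says that $e_\beta^{(n)}$ is the class of $E_\beta^{(n)}$ in $\hat U_1$. The same holds for $F$, and (12) follows.

### 6.2. The basis of $\tilde U$

Let $\tilde U^+\subset\hat U^+$ and $\tilde U^-\subset\hat U^-$ be the $A$-spans of the $\bar E^{\mathbf r}$ and of the $\bar F^{\mathbf r}$. By (4), $\tilde U^\pm$ is the graded dual of $\hat U^\mp$. The latter is closed under the product and under $\underline\Delta$. By (3), so is $\tilde U^\pm$.

For homogeneous $x\in\tilde U^+$ and $y\in\tilde U^-$, the left side of (5) is $xy$ plus terms with $|x'|<|x|$. By induction on $|x|$, the product $xy$ lies in the span of $\tilde U^-\Gamma\tilde U^+$. Thus $\tilde U$ has the $A$-basis $\bar F^{\mathbf r}g\bar E^{\mathbf s}$, with $g\in\Gamma$.

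By (2), $\tilde U$ is a sub-bialgebra. The identity $S(v_{(1)})v_{(2)}=\epsilon(v)$ and induction on degree give $S(\tilde U^\pm)\subset\tilde U$. So $\tilde U$ is a Hopf algebra. The inclusion $\tilde U\subset\hat U$ induces a Hopf map $\iota:\tilde U_\zeta\to\hat U_\zeta$.

### 6.3. Transposition

Define a $\mathbb Z[\zeta]$-linear injection $\Psi:\mathbb Z[\zeta]\otimes\tilde U_1\to\tilde U_\zeta$ by
$$\Psi(\bar F^{\mathbf r}g\bar E^{\mathbf s})=\bar F^{\ell\mathbf r}g^\ell\bar E^{\ell\mathbf s}.$$
By (4) and (12), its restrictions to the two halves are the transposes of $\mathrm{Fr}$:
$$\eta(\Psi x,y)=\eta(x,\mathrm{Fr}\,y)\quad(y\in\hat U_\zeta^-),\qquad \eta(x,\Psi y)=\eta(\mathrm{Fr}\,x,y)\quad(x\in\hat U_\zeta^+).\tag{13}$$
Since $\mathrm{Fr}$ is multiplicative, these restrictions commute with $\underline\Delta$.

**The image of $\Psi$ is central.** This is clear for $g^\ell$. Let $z=\Psi x$, with $x\in\tilde U_1^+$ homogeneous. Then $z$ commutes with $\Gamma$, because $|z|\in\ell Q$.

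For $y\in\hat U_\zeta^-$, cocentrality reads
$$\sum y'\otimes\mathrm{Fr}\,y''=\sum y''L_{|y'|}\otimes\mathrm{Fr}\,y'.$$
If $\mathrm{Fr}\,y'\ne0$, then $|y'|\in\ell Q$, so $L_{|y'|}=1$ in $\hat U_\zeta$. For $v\in\tilde U_\zeta^+$, formulas (3) and (13) therefore give
$$\eta(zv,y)=\sum\eta(v,y')\,\eta(x,\mathrm{Fr}\,y'')=\sum\eta(v,y'')\,\eta(x,\mathrm{Fr}\,y')=\eta(vz,y).$$
Thus $z$ commutes with $\tilde U^+_\zeta$.

Next, $\mathrm{Fr}(\iota\bar F_\beta)=(q_{\beta\beta}-1)\,\mathrm{Fr}(F_\beta)=0$, since the first factor vanishes if $\ell=1$ and the second if $\ell>1$. By (13), $\Psi(\tilde U_1^+)$ is therefore orthogonal to the part of $\tilde U_\zeta^-$ of positive degree. Apply (5) to $z$ and $y\in\tilde U_\zeta^-$. We may take all $z',z''$ in $\Psi(\tilde U_1^+)$, so (5) reduces to $zy=yz$.

Thus $z$ is central. The same argument, with the two halves exchanged, applies to $\Psi(\tilde U_1^-)$.

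**$\Psi$ is a Hopf map.** For $\ell=1$ the map $\Psi$ is the identity, so we have just shown that $\tilde U_1$ is commutative. By §6.2 it is the polynomial ring $\mathbb Z[\Gamma][\bar E_\beta,\bar F_\beta]$. For any $\ell$ the images of these generators are central, so $\Psi$ is an algebra map. On the two halves it commutes with $\underline\Delta$ and multiplies degrees by $\ell$. By (2), it commutes with $\Delta$.

### 6.4. General parameters

Extend $\Psi$ to $R_\zeta$. It multiplies bidegrees by $\ell$, and $c(\ell\lambda,\ell\mu)=c(\lambda,\mu)^{\ell^2}$. So the same linear map is a Hopf monomorphism from the $c^{\ell^2}$-twist of its source to the $c$-twist of its target. By §3.2, these twists are $R_\zeta\otimes_{R_1}\tilde U_1$ and $\tilde U_\zeta$ for the given parameters.

A unit $m\in R^\times$ is a signed monomial, so $R_1\to R_\zeta$ sends its class to $m^{\ell^2}$. The twisted $\ell$-th power of $\bar E_\beta$ or $\bar F_\beta$ is the canonical $\ell$-th power multiplied by $(m_\beta^\pm)^\ell c(\beta,\beta)^{\pm\binom\ell2}$. This gives the formulas in (b), with
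$$\omega_\beta^\pm=(m_\beta^\pm)^{\ell^2-\ell}\,c(\beta,\beta)^{\mp\binom\ell2}.\tag{14}$$
(The twist in [GG] uses $q_{ij}^{1/2}$ instead of $c$. Their $m^\pm_\beta$ are ours multiplied by $c(\beta,\beta)^{\mp1/2}$ and a power of $q^{1/2}$, so (14) is their constant $(m_\beta^\pm)^{\ell^2-\ell}$.)

The generators of $Z$ are central before twisting and have bidegrees in $\ell Q\times\ell Q$. After twisting, they commute with homogeneous elements up to monomials in $t_{ij}^{\pm\ell}=q_{ij}^{\pm\ell}$. In the integral case these monomials and the $\omega_\beta^\pm$ all equal $1$.

Choose a set $\Gamma_0\ni1$ of representatives for $\Gamma/\Gamma^\ell$. By §6.2, the *truncated monomials*
$$\bar F^{\mathbf r}g\bar E^{\mathbf s}\qquad(g\in\Gamma_0,\ \ 0\le r_k,s_k<\ell)$$
form a basis of $\tilde U_\zeta$ over $Z$, on either side. **This proves (b).** ∎

## 7. The small quantum group and the second sequence

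Now let $\ell>1$, and consider $\iota:W\to V$ in the integral case.

**Proof of (d).** For $n=1$, the divided powers in (1) have order less than $\ell$. So each $E_\beta$ and $F_\beta$ is a polynomial in $\Gamma$ and the $E_i,F_i$ with coefficients regular at $\zeta$. This remains true after twisting. Hence $\iota(W)\subset u$. Equality holds because $q_{ii}-1\ne0$ in $\Bbbk$.

Next,
$$\iota(\bar E_\beta^n)=\prod_{s=1}^n(q_{\beta\beta}^s-1)\cdot E_\beta^{(n)},$$
and likewise for $F$. The coefficient vanishes exactly when $n\ge\ell$. Also $\iota(g^\ell)=1$ for $g\in\Gamma$. So $\iota$ kills $Z_+$ and induces a Hopf surjection $\tilde u\to u$.

The truncated monomials span $\tilde u$. They map to nonzero multiples of the elements $F^{(\mathbf r)}gE^{(\mathbf s)}$, which are linearly independent in $V$. Hence $\tilde u\cong u$.

The decomposition $u=u^-u^0u^+$ shows that $E_\beta\in u^+$ and $F_\beta\in u^-$. So the same argument, restricted to the relevant monomials, applies to the Borel, toral and nilpotent versions. ∎

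**Exactness of $Z\subset W\to\tilde u$.** Only the coinvariants remain to be determined, and they clearly contain $Z$. Since $Z$ is a central Hopf subalgebra, the map
$$W\otimes\tilde u\to W\otimes_ZW,\qquad x\otimes[y]\mapsto xS(y_{(1)})\otimes y_{(2)},$$
is well defined. If $v_{(1)}\otimes[v_{(2)}]=v\otimes1$, this map gives $1\otimes v=v\otimes1$. By §6.4 there is a $Z$-linear retraction $W\to Z$. Applying it to the first factor gives $v\in Z$. The left coinvariants are treated symmetrically.

**Cleftness.** Identify $\tilde u$ with $u$. For homogeneous $y\in W^-$, $x\in W^+$ and for $g\in\Gamma$, let the degree of $ygx$ be the sum of the heights of $|y|$ and $|x|$. By (2), this makes $W$ a graded coalgebra. The triangular decomposition of $V$ shows that $u$ is a graded quotient, with degree zero part $u^0$.

Let $M\subset W$ be the span of the elements $y\,gK_{|x|}^{-1}x$ with $g\in\Gamma_0$. By (2), $\Delta M\subset M\otimes W$. So $\iota:M\to u$ is a graded surjection of right $u$-comodules, and it is bijective in degree zero.

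By the Larson–Sweedler theorem [Mo, 2.1.3], the finite-dimensional Hopf algebra $u$ is a free $u^*$-module of rank one. It is therefore a projective $u$-comodule, and $\iota:M\to u$ has a colinear section. The degree-preserving component $\gamma$ of this section is again a colinear section. Bijectivity in degree zero gives $\gamma(\iota g)=g$ for $g\in\Gamma_0$.

Thus $\gamma$ is convolution-invertible on $u^0$. The maps $u\to W$ that vanish on $u^0$ form a nilpotent ideal of the convolution algebra. Hence $\gamma$ is convolution-invertible. **This completes (c), and the theorem.** ∎

## 8. Complement: the Poisson structures

The Poisson interpretation of the two classical terms [GG, §6.2] also follows quickly. The argument is the usual one for Drinfeld's duality principle (compare [Ga]). Assume the integral case, with $w_i=1$.

Let $\lambda_i=\kappa_i-2d_i[e_i,f_i]$, which is the class of $(L_i-1)/(q-1)$ in $\hat U_1$. The cobracket $\delta=(\Delta-\Delta^{\rm op})/(q-1)$ on $\hat U_1$ vanishes on $\mathfrak t$, and
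$$\delta e_i=\kappa_i\otimes e_i-e_i\otimes\kappa_i,\qquad \delta f_i=f_i\otimes\lambda_i-\lambda_i\otimes f_i .$$

The twist is trivial at $q=1$, so $\tilde U_1=\mathbb Z[\Gamma][\bar E_\beta,\bar F_\beta]$. This is the function algebra of a connected group scheme, with Poisson bracket $[x,y]/(q-1)$.

The ideal $I=\tilde U_+$ is generated by the elements $\bar E_\beta,\bar F_\beta,K_i-1,L_i-1$, so $I\subset(q-1)\hat U$. Division by $q-1$ therefore maps the cotangent space $I/(I^2+(q-1)I)$ to $\hat U_1$. These generators give a basis of the cotangent space. They map to the independent elements
$$\pm(\beta,\beta)e_\beta,\qquad\pm(\beta,\beta)f_\beta,\qquad\kappa_i,\qquad\lambda_i .$$
By construction, the map carries the Poisson bracket to the commutator and $\Delta-\Delta^{\rm op}$ to $\delta$. So the cotangent Lie bialgebra of $\operatorname{Spec}\tilde U_1$ is the $\mathbb Z$-form of $\mathfrak g_B$ spanned by these elements.

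## References

- [A] N. Andruskiewitsch, *Notes on extensions of Hopf algebras*, Canad. J. Math. 48 (1996).
- [An] I. Angiono, *Distinguished pre-Nichols algebras*, Transform. Groups 21 (2016).
- [AST] M. Artin, W. Schelter, J. Tate, *Quantum deformations of $GL_n$*, Comm. Pure Appl. Math. 44 (1991).
- [AV] I. Angiono, C. Vay, *Super quantum groups of divided powers à la Lusztig*, arXiv:2611.26505.
- [DL] C. De Concini, V. Lyubashenko, *Quantum function algebra at roots of 1*, Adv. Math. 108 (1994).
- [DP] C. De Concini, C. Procesi, *Quantum groups*, in Lecture Notes in Math. 1565, Springer, 1993.
- [FTWY] M. Finkelberg, R. Travkin, J. Wan, R. Yang, *Degenerate Lusztig integral forms for basic classical Lie superalgebras*, arXiv:2612.11459.
- [Ga] F. Gavarini, *Quantization of Poisson groups*, Pacific J. Math. 186 (1998).
- [GG] G. A. García, F. Gavarini, *Multiparameter quantum groups at roots of unity*, J. Noncommut. Geom. 16 (2022), 839–926; arXiv:1708.05760.
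- [J] J. C. Jantzen, *Lectures on Quantum Groups*, Amer. Math. Soc., 1996.
- [L1] G. Lusztig, *Quantum groups at roots of 1*, Geom. Dedicata 35 (1990).
- [L2] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [Le] S. Lentner, *A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity*, arXiv:1406.0865.
- [LTV] I. Losev, A. Tsymbaliuk, T. Vu, *On De Concini–Kac forms of quantum groups*, arXiv:2601.06696.
- [Mc] K. McGerty, *Hall algebras and the quantum Frobenius*, arXiv:math/0601150.
- [Mo] S. Montgomery, *Hopf Algebras and Their Actions on Rings*, CBMS 82, Amer. Math. Soc., 1993.
- [PHR] Y. Pei, N. Hu, M. Rosso, *Multi-parameter quantum groups and quantum shuffles (I)*, Contemp. Math. 506 (2010).
- [S] H.-J. Schneider, *Normal basis and transitivity of crossed products for Hopf algebras*, J. Algebra 152 (1992).
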